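\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dm}{\,d\mathfrak{m}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Superlinear problems below the Ambrosetti--Rabinowitz threshold]
{Infinitely many solutions for superlinear Dirichlet problems below the Ambrosetti--Rabinowitz threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$
(-\Delta)^{s}u=f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ in }\R^{N}\setminus\Omega,
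$$
where $\Omega$ is a smooth bounded domain, $N\geq2$, and $f$ is a continuous subcritical function with superquadratic primitive $F$. The theorems of Ambrosetti and Rabinowitz require $tf(t)\geq\theta F(t)$ for large $|t|$, with $\theta>2$. For every $s\in(0,1)$ we show that any $\theta>0$ is enough: there are infinitely many solutions if $f$ is odd, and the linking theorem holds. For $s=1$ we obtain the same conclusions when some power of $F$ is convex near $\pm\infty$, in particular when $f$ is nondecreasing.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the multiplicity of solutions of
\begin{equation}\label{P}
(-\Delta)^{s}u=f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ in }\R^{N}\setminus\Omega,
\end{equation}
where $s\in(0,1]$, $N\geq2$ and $\Omega\subset\R^{N}$ is a bounded domain of class $C^{\infty}$. We write $F(t)=\int_{0}^{t}f$ and we always assume:
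\begin{itemize}
\item[$(f1)$] $f\in C(\R,\R)$ and $f(t)=o(|t|^{2^{*}_{s}-1})$ as $|t|\to\infty$;
\item[$(f2)$] $F(t)/t^{2}\to\infty$ as $|t|\to\infty$.
\end{itemize}
Here $2^{*}_{s}=\frac{2N}{N-2s}$. If $N=2$ and $s=1$, then $2^{*}_{s}$ stands for any number larger than $2$. For $s<1$ the operator is
$$
(-\Delta)^{s}u(x)=\mathrm{p.v.}\int_{\R^{N}}(u(x)-u(z))K(x-z)\,dz,\qquad K(h)=\frac{c_{N,s}}{|h|^{N+2s}},
$$
normalized to have symbol $|\xi|^{2s}$; see \cite{DPV}. Weak solutions of \eqref{P} are the critical points of
$$
J(u)=\frac12\int_{\R^{N}}|(-\Delta)^{\frac s2}u|^{2}\,dx-\int_{\Omega}F(u)\,dx
$$
on $X=\{u\in H^{s}(\R^{N}):u=0\mbox{ a.e. outside }\Omega\}$. We denote by $\lambda_{1}<\lambda_{2}\leq\cdots$ the eigenvalues of $(-\Delta)^{s}$ in $X$.

For $s=1$, Ambrosetti and Rabinowitz \cite{AR} found infinitely many solutions for odd $f$ under the condition
\begin{equation}\label{AR}
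\liminf_{|t|\to\infty}\frac{tf(t)}{F(t)}>2,
\end{equation}
which also appears in the linking theorem \cite{Ra}. This condition has two roles. It implies $(f2)$, which gives the geometry of $J$, and it makes Palais--Smale sequences bounded. How much of it is needed once $(f2)$ is assumed is an old question. Substitutes were proposed by Costa and Magalh\~aes \cite{CM}, Jeanjean \cite{Je}, Schechter and Zou \cite{SZ}, Miyagaki and Souto \cite{MS}, Harrabi \cite{Ha}, and Furtado and Silva \cite{FuS}, among others. They are monotonicity, convexity or growth conditions on $tf(t)-2F(t)$. They imply $tf(t)-2F(t)\geq-C(1+t^{2})$, so that the lower limit in \eqref{AR} is still at least $2$.

The monotonicity trick \cite{Je,SZ,Zo} needs no such condition, but it solves $-\Delta u=\lambda f(u)$ only for almost every $\lambda$. The estimates of \cite{FLN} are restricted to positive solutions. Bahri and Lions \cite{BL} bounded sign-changing solutions in terms of their Morse index. This approach was developed in \cite{RTT,FY,Mt}, under asymptotic or structural assumptions on $f$ and $f'$.

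For $s<1$, the linking theorem and the existence of infinitely many solutions were obtained under \eqref{AR} by Servadei and Valdinoci \cite{SV} and by Servadei \cite{Se}. Conditions of the above kind were then used in \cite{BMS,MRS} and, for concentrating solutions in $\R^{N}$, by Ambrosio \cite{Am}. Many of the quoted papers allow $f$ to depend on $x$, which we do not.

We are not aware of any multiplicity result in a general domain, for any $s$, which covers superquadratic nonlinearities by a lower bound on $tf/F$ below the threshold $2$. To our knowledge the problem was open even for increasing $f$. We prove that in the nonlocal case the threshold can be lowered to $0$.

\begin{thm}\label{main}
Let $f$ satisfy $(f1)$ and $(f2)$. If $s\in(0,1)$, assume that
\begin{itemize}
\item[$(f3)$] $\displaystyle\liminf_{|t|\to\infty}\frac{tf(t)}{F(t)}>0$.
\end{itemize}
If $s=1$, assume that
\begin{itemize}
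\item[$(f4)$] for some $\gamma\geq1$ and $t_{0}>0$, $F^{\gamma}$ is convex on $[t_{0},\infty)$ and on $(-\infty,-t_{0}]$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[$(1)$] If $f$ is odd, then \eqref{P} has a sequence of weak solutions $(u_{j})$ with $J(u_{j})\to\infty$.
\item[$(2)$] Suppose that $\limsup_{t\to0}2F(t)/t^{2}<\lambda_{k}$ for some $k\geq1$ and, when $k\geq2$, that $2F(t)\geq\lambda_{k-1}t^{2}$ for all $t$. Then \eqref{P} has a weak solution $u$ with $J(u)>0$.
\end{itemize}
\end{thm}

Condition $(f3)$ says that $F^{\gamma}/|t|$ is eventually increasing in $|t|$ for some $\gamma$. In the presence of $(f2)$ it follows from $(f4)$, since convexity gives $F^{\gamma}(t)\leq C+\gamma tf(t)F^{\gamma-1}(t)$ for large $|t|$. Both conditions hold when $f$ is nondecreasing. They also hold for
$$
F(t)=|t|^{q}e^{b\sin\log|t|},\qquad 2<q<2^{*}_{s},\quad q-2<b<q,
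$$
where the lower limit in \eqref{AR} is $q-b\in(0,2)$. For $s<1$, statement $(1)$ applies to every odd continuous $f$ with $ct^{p}\leq f(t)\leq Ct^{p}$ for large $t$, where $c>0$ and $1<p<2^{*}_{s}-1$, however irregularly $f$ oscillates. We do not know whether $(f3)$ can be dropped altogether, nor whether it suffices for $s=1$.

In outline, our argument resembles the scheme used by Ambrosio \cite{Am}, following Jeanjean and Tanaka \cite{JT}. One modifies the nonlinearity, divides a supposedly unbounded sequence by its norm, and applies concentration-compactness to the result. Non-vanishing contradicts superlinearity. Vanishing is excluded in \cite{Am} by a monotonicity condition on $tf-2F$, which we do not have. We use instead a relation that also appears in \cite{Am}: by the Pohozaev identity, the energy of a solution of the limit equation is the positive fraction $s/N$ of its squared seminorm. If the normalized sequence concentrates at finitely many points, a local form of this relation shows that the energy cannot stay bounded.

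The main task is thus to prove such concentration. Minimax solutions have bounded Morse index \cite{LS}, so they are almost stable, in the sense of Caselli, Florit-Simon and Serra \cite{CFS}, outside a few balls. We show in Proposition \ref{gain} that almost stable solutions satisfy a universal estimate in $H^{\sigma}$ for some $\sigma>s$. Its first step is the nonlocal stability inequality behind the $BV$ estimates of \cite{CSV,FS,CCS}, an analogue of the inequality of Sternberg and Zumbrun \cite{StZ}. The new step is a $W^{1,1}$ bound for a function $P$ which plays the role of $\frac12|\nabla u|^{2}+F(u)$. This function is related to the Hamiltonians of \cite{Mo,CaSi}, and it is built from segments in the manner of the Irving--Kirkwood stress \cite{IK}. For $s=1$ and $f\geq0$, universal estimates for stable solutions are due to Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, and Figalli and Zhang \cite{FZ} applied them to supercritical problems with bounded Morse index. Our estimates need no sign condition on $f$ or on $u$.

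In Section 2 we fix the setting and solve a family of modified problems. Section 3 contains the estimates for almost stable solutions. In Section 4 we prove the a priori bound, and in Section 5 we deduce Theorem \ref{main}.

\section{Preliminaries and functional setting}

\subsection{Function spaces and two lemmas}
We set $\|v\|_{\dot H^{\tau}}^{2}=\int|\xi|^{2\tau}|\hat v|^{2}d\xi$ and $\|v\|=\|v\|_{\dot H^{s}}$. The latter is a Hilbert norm on $X$, with scalar product $\langle\cdot,\cdot\rangle$. The embedding $X\subset L^{q}(\Omega)$ is continuous for $q\leq2^{*}_{s}$ and compact for $q<2^{*}_{s}$.

In double integrals in $(x,z)\in\R^{2N}$ we write $v=v(x)$, $v'=v(z)$, $h=x-z$ and $K=K(h)$. For $s<1$ we have $\|v\|^{2}=\frac12\iint(v-v')^{2}K$, and therefore
\begin{equation}\label{IMS}
\|\eta v\|^{2}-\langle v,\eta^{2}v\rangle=\frac12\iint vv'(\eta-\eta')^{2}K\qquad\mbox{for }v\in H^{s},\ \eta\in C^{\infty}_{c}.
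\end{equation}
Let $\tau\in(0,1)$. If $\Gamma$ is smooth on $\R^{N}\setminus\{0\}$ and homogeneous of degree $2-2\tau-N\in(-N,0)$, then $|\hat\Gamma(\xi)|\leq C|\xi|^{2\tau-2}$. Hence, for $\phi,\psi\in C^{\infty}_{c}(B_{4})$,
\begin{equation}\label{Riesz}
\Big|\iint\phi\,\psi'\,\Gamma(h)\Big|\leq C\|\phi\|_{\dot H^{\tau-1}}\|\psi\|_{\dot H^{\tau-1}},\qquad\|\phi\|_{\dot H^{\tau-1}}\leq C\|\phi\|_{L^{2}}.
\end{equation}
The second inequality holds because $|\xi|^{2\tau-2}$ is locally integrable.

We recall the extension of \cite{CS}. Let $d\mathfrak m=c_{s}y^{1-2s}dx\,dy$ on $\R^{N+1}_{+}$, and let $\mathcal X$ be the completion of $C^{\infty}_{c}(\overline{\R^{N+1}_{+}})$ under $\|V\|_{\mathcal X}^{2}=\int|\nabla V|^{2}\dm$. For a suitable $c_{s}$, the trace $v$ of $V\in\mathcal X$ satisfies $\|v\|\leq\|V\|_{\mathcal X}$. This inequality is also valid for $N=1$ and compactly supported $V$. Every $u\in X$ has an extension $U\in\mathcal X$ with
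\begin{equation}\label{ext}
\int\nabla U\cdot\nabla V\dm=\langle u,v\rangle\quad\forall V\in\mathcal X,\qquad\|U(\cdot,y)\|_{L^{2}}\leq\|u\|_{L^{2}}.
\end{equation}
Since the energy of $U(x,Ly)$ is minimal at $L=1$, we have
\begin{equation}\label{equi}
\int|\nabla_{x}U|^{2}\dm=s\|u\|^{2}.
\end{equation}
For $s=1$ we agree that there is no variable $y$, that $U=u$ and that $d\mathfrak m=dx$. Finally, $d$ denotes the signed distance to $\partial\Omega$, positive in $\Omega$. It is smooth near $\partial\Omega$.

The next identity is of Pohozaev type; compare \cite{RS2,DFW}. There is no boundary term because the vector field is tangent to $\partial\Omega$.

\begin{lem}\label{poho}
Let $g\in C^{1}(\R)$, $G(t)=\int_{0}^{t}g$, and let $u\in X\cap L^{\infty}$ solve $(-\Delta)^{s}u=g(u)$ weakly in $\Omega$. If $Z\in C^{\infty}_{c}(\R^{N},\R^{N})$ and $Z\cdot\nabla d=0$ on $\partial\Omega$, then
$$
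\int DZ\,\nabla_{x}U\cdot\nabla_{x}U\dm=\frac12\int|\nabla U|^{2}\dive Z\dm-\int_{\Omega}G(u)\dive Z\,dx.
$$
\end{lem}
\begin{proof}
The flow $\Phi_{t}$ of $Z$ preserves $\Omega$. Let $U^{t}(x,y)=U(\Phi_{-t}(x),y)$ and $W=U^{t}-U$, with traces $u^{t},w\in X$. Testing the equation with $W(\Phi_{t}(x),y)$ and changing variables, we get
$$
\int\nabla U^{t}\cdot\nabla W\dm=\int_{\Omega}g(u^{t})w\,dx+O(|t|)\|W\|_{\mathcal X}.
$$
Subtracting the equation tested with $W$ gives $\|W\|_{\mathcal X}^{2}\leq C\|w\|_{L^{2}}^{2}+C|t|\|W\|_{\mathcal X}$. Now $\|w\|_{L^{2}}^{2}\leq\e\|w\|^{2}+C_{\e}\|w\|_{H^{-1}}^{2}$ for every $\e>0$, and $\|w\|_{H^{-1}}\leq C|t|\|u\|_{L^{2}}$ by duality. Thus $\|W\|_{\mathcal X}=O(|t|)$. As $u$ is a solution, Taylor's formula shows that
$$
\frac12\int|\nabla U^{t}|^{2}\dm-\int_{\Omega}G(u^{t})\,dx
$$
differs from its value at $t=0$ by $O(t^{2})$. The identity follows by changing variables and differentiating at $t=0$.
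\end{proof}

\begin{lem}\label{hardy}
Let $(v_{n})$ be bounded in $X$, with extensions $V_{n}$. Suppose that $v_{n}\to0$ in $L^{2}$ and that $\int_{\{|d|<\delta\}}(\nabla d\cdot\nabla_{x}V_{n})^{2}\dm\to0$ for some small $\delta>0$. Then $\int_{\Omega}v_{n}^{2}d^{-2s}dx\to0$.
\end{lem}
\begin{proof}
Let $s<1$, and let $W(t,y)$ have compact support and a trace $w$ which vanishes for $t<0$. Then
$$
\frac1s\int_{0}^{\infty}\frac{w^{2}}{t^{2s}}\,dt\leq\iint_{\R^{2}}\frac{(w(t)-w(\tau))^{2}}{|t-\tau|^{1+2s}}\,dt\,d\tau\leq C\iint y^{1-2s}\big(L^{2s-2}W_{t}^{2}+L^{2s}W_{y}^{2}\big)\,dt\,dy
$$
for all $L>0$, by the trace inequality for $W(t,Ly)$. Take $\chi\in C^{\infty}_{c}(-\delta,\delta)$ equal to $1$ near $0$. We apply the inequality to $W=\chi(t)\chi(y)V_{n}(\bar x+t\nabla d(\bar x),y)$ and integrate over $\bar x\in\partial\Omega$. By \eqref{ext} and the assumptions,
$$
\limsup_{n\to\infty}\int_{\Omega}\chi(d)^{2}v_{n}^{2}d^{-2s}dx\leq CL^{2s}.
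$$
We conclude by letting $L\to0$, since $v_{n}\to0$ in $L^{2}$. For $s=1$ we argue in the same way with Hardy's inequality $\int_{0}^{\infty}w^{2}t^{-2}\leq4\int_{0}^{\infty}w_{t}^{2}$.
\end{proof}

\subsection{Modification of the nonlinearity}
From now on $f$ satisfies the assumptions of Theorem \ref{main}. In particular $(f3)$ holds for all $s\in(0,1]$. Fix $q\in(2,2^{*}_{s})$.

\begin{lem}\label{modif}
There are $g_{n}\in C^{\infty}(\R)$, odd if $f$ is odd, such that $g_{n}\to f$ locally uniformly and, for each $n$,
\begin{equation}\label{power}
|g_{n}'(t)|\leq C(n)(1+|t|^{q-2}),\qquad\lim_{|t|\to\infty}\frac{g_{n}(t)}{|t|^{q-2}t}=1.
\end{equation}
Moreover, with $G_{n}(t)=\int_{0}^{t}g_{n}$ and with constants independent of $n$ and $t$:
\begin{itemize}
\item[$(g1)$] $|g_{n}(t)|\leq\e|t|^{2^{*}_{s}-1}+C_{\e}$ for every $\e>0$;
\item[$(g2)$] $G_{n}(t)\geq Lt^{2}-C_{L}$ for every $L>0$;
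\item[$(g3)$] $H_{n}:=G_{n}+C_{0}\geq1$ and $|G_{n}(t)|\leq C_{0}(tg_{n}(t)+C_{0})$;
\item[$(g4)$] if $s=1$, then $H_{n}g_{n}'\geq-C_{1}g_{n}^{2}$ wherever $H_{n}\geq C_{1}$.
\end{itemize}
\end{lem}
\begin{proof}
By $(f2)$ and $(f3)$, $f(t)/t\to\infty$. Choose $\theta\in(0,1]$ and $t_{0}\geq1$ so that $tf\geq\theta F$, $F\geq1$ and $f/t\geq1$ for $|t|\geq t_{0}$, and so that $(f4)$ holds with this $t_{0}$ if $s=1$. For $n>t_{0}$ let
$$
f_{n}(t)=\begin{cases}f(t)&\mbox{if }|t|\leq n,\\ f(n\sgn t)+(|t|-n)^{q-1}\sgn t&\mbox{if }|t|>n,\end{cases}\qquad F_{n}(t)=\int_{0}^{t}f_{n}.
$$
These functions satisfy $(g1)$. Considering $|t|\leq2n$ and $|t|\geq2n$ separately, we see that $f_{n}(t)/t\to\infty$ as $|t|\to\infty$, uniformly in $n$. For $t>n$ we have
$$
F_{n}(t)\leq F(n)+(t-n)f_{n}(t)\leq\theta^{-1}tf_{n}(t),
$$
and similarly for $t<-n$. Thus $tf_{n}\geq\theta F_{n}$ for $|t|\geq t_{0}$.

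Since $f_{n}$ is continuous, and is an explicit power for $|t|>n$, there is $\delta_{n}\in(0,1)$ such that
\begin{equation}\label{osc}
|f_{n}(t+\tau)-f_{n}(t)|\leq\frac{1+|f_{n}(t)|}{n},\qquad|F_{n}(t+\tau)-F_{n}(t)|\leq\frac{1+|F_{n}(t)|}{n}
\end{equation}
for $t\in\R$ and $|\tau|\leq\delta_{n}$. Let $g_{n}$ be the convolution of $f_{n}$ with an even mollifier supported in $[-\delta_{n},\delta_{n}]$. Then $|g_{n}-f_{n}|\leq(1+|f_{n}|)/n$ and $|G_{n}-F_{n}|\leq C(1+|F_{n}|)/n$. After discarding finitely many $n$, this gives all the assertions except $(g4)$.

If $s=1$, then $F_{n}^{\gamma-1}f_{n}$ is nondecreasing on $[t_{0},\infty)$ and on $(-\infty,-t_{0}]$. So $f_{n}'\geq-(\gamma-1)f_{n}^{2}/F_{n}$ there, as distributions. By convolution and \eqref{osc}, $g_{n}'\geq-Cg_{n}^{2}/H_{n}$ for $|t|\geq t_{0}+1$. This gives $(g4)$, because $H_{n}$ is uniformly bounded for $|t|\leq t_{0}+1$.
\end{proof}

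\subsection{Minimax argument}
By \eqref{power}, the functional $J_{n}(u)=\frac12\|u\|^{2}-\int_{\Omega}G_{n}(u)$ is of class $C^{2}$ on $X$. Its critical points are bounded, by the usual bootstrap for subcritical powers, and they are smooth in $\Omega$ by interior regularity \cite{RS1}. The Morse index of a critical point $u$ is the largest dimension of a subspace of $X$ on which
$$
\Q(\xi)=\|\xi\|^{2}-\int g_{n}'(u)\xi^{2}\,dx
$$
is negative definite.

Let $(\varphi_{j})$ be an orthonormal basis of $X$ made of eigenfunctions, which are bounded. Put $E_{0}=\{0\}$ and $E_{k}=\mathrm{span}\{\varphi_{1},\dots,\varphi_{k}\}$. Given $k\geq1$ and $0<R_{1}<R_{2}$, let $S=\{u\in E_{k-1}^{\perp}:\|u\|=R_{1}\}$, and let $M$ be one of the following sets:
\begin{itemize}
\item[(a)] the ball $\{u\in E_{k}:\|u\|\leq R_{2}\}$, in which case we require $f$ to be odd;
\item[(b)] the half-ball $\{u\in E_{k}:\|u\|\leq R_{2},\ \langle u,\varphi_{k}\rangle\geq0\}$.
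\end{itemize}
We denote by $\partial M$ the boundary of $M$ in $E_{k}$. The next lemma is classical \cite{AR,Ra,LS}. We give a proof of the form that we need.

\begin{lem}\label{minimax}
Suppose that $a>0$, $\max_{\partial M}J_{n}<a<\inf_{S}J_{n}$ and $\max_{M}J_{n}<b$. Then $J_{n}$ has a critical point with value in $[a,b]$ and Morse index at most $k$.
\end{lem}
\begin{proof}
Fix $m>k$. For a small symmetric operator $A$ on $E_{m}$, the function $I(u)=J_{n}(u)+\langle Au,u\rangle$ is smooth on $E_{m}$ and satisfies the same strict inequalities. The set $\{I\geq0\}$ is bounded uniformly in $A$. By Sard's theorem, for almost every $A$ the nonzero critical points of $I$ are nondegenerate.

Suppose that the finitely many critical points with value in $[a,b]$ all have index larger than $k$. Their stable manifolds for the flow of $-\nabla I$ then have codimension larger than $k$. By transversality there is a linear map $L:E_{k}\to E_{m}$, as close to the inclusion as we wish, such that $L(M)$ avoids them. Cut off the flow at a level between $\max_{L(\partial M)}I$ and $a$, and follow it for a long time. We obtain a continuous map $\beta:M\to\{I<a\}$, equal to $L$ on $\partial M$ and odd in case (a). In particular $\beta(M)\cap S=\emptyset$.

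Let $\Pi$ be the orthogonal projection onto $E_{k-1}$. In case (a), the Borsuk--Ulam theorem gives a zero of $\Pi\beta$ on the boundary of $\{\|\beta\|<R_{1}\}$. In case (b), the map $\Pi\beta+\|\beta-\Pi\beta\|\varphi_{k}$ is close to the identity on $\partial M$, so it takes the value $R_{1}\varphi_{k}$. In both cases $\beta(M)$ meets $S$, a contradiction.

Letting $A\to0$, we find a critical point $u_{m}$ of $J_{n}|_{E_{m}}$ with value in $[a,b]$ and index at most $k$. By \eqref{power}, $g_{n}$ is subcritical and satisfies \eqref{AR}. Hence $(u_{m})$ is bounded and has a subsequence converging strongly to a critical point of $J_{n}$. The index bound passes to the limit, since $J_{n}\in C^{2}$ and $\bigcup_{m}E_{m}$ is dense.
\end{proof}

\section{Almost stable solutions}

In this section $k\geq1$ is fixed, and we write $g,H$ for $g_{n},H_{n}$. Constants depend only on $N$, $s$, $k$, $C_{0}$ and $C_{1}$, unless otherwise indicated. Put $\Lambda=kc_{N,s}$ if $s<1$, and $\Lambda=0$ if $s=1$. Following \cite{CFS}, we say that a solution $u$ is \emph{almost stable} in a ball $B$ of radius $R$ if
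$$
\Q(\xi)\geq-\Lambda R^{-N-2s}\|\xi\|_{L^{1}}^{2}
$$
for all Lipschitz functions $\xi$ with compact support in $B$. We also set
$$
\E(B)=\iint_{B\times\R^{N}}(u-u')^{2}K+\int_{B}\big(H(u)+R^{-2s}u^{2}\big)\,dx,
$$
where the first term is replaced by $\int_{B}|\nabla u|^{2}$ if $s=1$. The concentric ball of radius $tR$ is denoted by $tB$.

\begin{lem}\label{count}
Let $u$ have Morse index at most $k$, and let $B^{0},\dots,B^{k}\subset\Omega$ be balls such that the $2B^{i}$ are pairwise disjoint. Then $u$ is almost stable in one of the $B^{i}$.
\end{lem}
\begin{proof}
Otherwise there are $\xi_{i}$ supported in $B^{i}$ with $\|\xi_{i}\|_{L^{1}}^{2}=R_{i}^{N+2s}$ and $\Q(\xi_{i})<-\Lambda$, where $R_{i}$ is the radius of $B^{i}$. Let $i\neq j$. If $s=1$, then $\Q(\xi_{i},\xi_{j})=0$. If $s<1$, the supports are at distance at least $R_{i}+R_{j}$, and so $|\Q(\xi_{i},\xi_{j})|=|\iint\xi_{i}\xi_{j}'K|\leq c_{N,s}$. By diagonal dominance, $\Q$ is negative definite on the span of $\xi_{0},\dots,\xi_{k}$, which is impossible.
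\end{proof}

We come to the main estimate. It holds for any smooth $g$ with a nonnegative primitive $H$.

\begin{prop}\label{gain}
Let $s\in(0,1)$ and $\zeta\in C^{\infty}_{c}(B_{1})$. Let $u\in H^{s}(\R^{N})\cap L^{\infty}(\R^{N})\cap C^{\infty}(B_{4})$ have compact support, solve $(-\Delta)^{s}u=g(u)$ in $B_{4}$, and be almost stable in $B_{4}$. Then
$$
\|\zeta u\|_{\dot H^{\sigma}}^{2}\leq C\E(B_{4}),
$$
where $\sigma=\sigma(N,s)>s$ and $C=C(N,s,k,\zeta)$.
\end{prop}
\begin{proof}
Write $\E=\E(B_{4})$. Fix $\eta\in C^{\infty}_{c}(B_{3})$ with $\eta=1$ on $B_{2}$, and set
$$
\ba=\eta\nabla u,\qquad\mathcal D=\iint\big(|\ba||\ba'|-\ba\cdot\ba'\big)K,\qquad\mathcal I=\iint|\ba||\ba'||h|^{2}K.
$$
Both integrals are finite, since $\ba\in C^{\infty}_{c}$.

\medskip
\noindent\textbf{Step 1.} \emph{We have}
\begin{equation}\label{basic}
\mathcal D+\mathcal I+\|\ba\|_{L^{1}}^{2}+\iint|\ba\wedge\ba'||h|K\leq C\E.
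\end{equation}

Let $v\in C^{\infty}_{c}(\R^{N})$ and $m(x,z)=\frac12(\eta-\eta')^{2}K$. By \eqref{IMS} and two integrations by parts,
$$
\|\eta\partial_{i}v\|^{2}-\langle\partial_{i}v,\eta^{2}\partial_{i}v\rangle=\iint\partial_{i}v(x)\partial_{i}v(z)\,m=-\frac12\iint(v-v')^{2}\partial_{x_{i}}\partial_{z_{i}}m.
$$
Indeed, the boundary terms on $|h|=\e$ are $O(\e^{2-2s})$. The function $\partial_{x_{i}}\partial_{z_{i}}m$ is bounded by $CK$ and vanishes unless $x$ or $z$ lies in $B_{3}$. We take for $v$ mollifications of $u$ and pass to the limit. Since $(-\Delta)^{s}\partial_{i}u=g'(u)\partial_{i}u$ in $B_{4}$, we obtain $\Q(\eta\partial_{i}u)\leq C\E$. By almost stability,
\begin{equation}\label{defect}
\mathcal D=\sum_{i}\Q(\eta\partial_{i}u)-\Q(|\ba|)\leq C\E+C\|\ba\|_{L^{1}}^{2}.
\end{equation}

From $\ba=\nabla(\eta u)-u\nabla\eta$ and \eqref{Riesz} we get $\|\ba\|_{\dot H^{s-1}}^{2}\leq C\E$. Fix a smooth $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\rho<1$ let $\phi_{\rho}(h)=\rho^{-N}\phi(|h|/\rho)$. Then $\phi_{\rho}\leq C\rho^{2s}K$ and $|\hat\phi_{\rho}(\xi)|\leq C_{\rho}|\xi|^{2s-2}$. We cover $B_{3}$ by $C\rho^{-N}$ disjoint cubes of diameter $\rho/2$ and use the Cauchy--Schwarz inequality to find
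$$
\|\ba\|_{L^{1}}^{2}\leq C\iint|\ba||\ba'|\phi_{\rho}\leq C\iint\ba\cdot\ba'\,\phi_{\rho}+C\rho^{2s}\mathcal D\leq C_{\rho}\E+C\rho^{2s}\mathcal D.
$$
For small $\rho$, this and \eqref{defect} bound $\mathcal D$ and $\|\ba\|_{L^{1}}^{2}$ by $C\E$. Since $|h|\leq6$ on $B_{3}\times B_{3}$, \eqref{Riesz} gives
$$
\mathcal I\leq\iint\ba\cdot\ba'|h|^{2}K+36\,\mathcal D\leq C\E.
$$
Finally $|\ba\wedge\ba'|^{2}\leq2|\ba||\ba'|(|\ba||\ba'|-\ba\cdot\ba')$, so the last term on the left of \eqref{basic} is at most $(2\mathcal I\mathcal D)^{1/2}$.

\medskip
\noindent\textbf{Step 2.} \emph{The function $P$.}

For $\rho\in(0,\frac12]$ let
$$
\kappa_{0}(t)=\frac{c_{N,s}}{4s}t^{-2s},\qquad\kappa(t)=\kappa_{0}(t)\phi(t/\rho).
$$
A dot denotes the derivative in $t$. Note that $|\dot\kappa(t)|\leq Ct^{-1-2s}$ uniformly in $\rho$. For a function $\Psi(z_{1},z_{2},\omega)$ and $x\in B_{3/2}$ we define
$$
[\Psi](x)=\int_{\mathbb S^{N-1}}\int_{0}^{\infty}\!\!\int_{0}^{\infty}\Psi(x-t\omega,x+\tau\omega,\omega)\,dt\,d\tau\,d\omega.
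$$
This is an integral over all segments through $x$. The change of variables $z=x-t\omega$, $h=(t+\tau)\omega$, $\vartheta=t/(t+\tau)$ gives, for measurable $A\subset B_{3/2}$,
\begin{equation}\label{segments}
\int_{A}[\Psi]\,dx=\iint\Psi\Big(z,z+h,\frac{h}{|h|}\Big)|h|^{2-N}\int_{0}^{1}\mathbf 1_{A}(z+\vartheta h)\,d\vartheta\,dz\,dh.
\end{equation}
We write $u_{\omega}=\omega\cdot\nabla u$ and $u_{i}=\partial_{i}u$, and we set
$$
\Psi_{0}=u_{\omega}(z_{1})u_{\omega}(z_{2})\,\kappa(|z_{2}-z_{1}|),\qquad P=H(u)+[\Psi_{0}].
$$
Only points $z_{1},z_{2}\in B_{2}$ contribute, and there $\nabla u=\ba$. We claim that
\begin{equation}\label{W11}
\|P\|_{W^{1,1}(B_{3/2})}\leq C\rho^{-N-2s}\E.
\end{equation}

Since $|h|^{2-N}\kappa_{0}(|h|)=\frac1{4s}|h|^{2}K$, formula \eqref{segments} gives $\|P\|_{L^{1}(B_{3/2})}\leq\E+C\mathcal I$. To estimate the gradient, we first write the equation in polar coordinates:
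$$
g(u(x))=-\int_{\mathbb S^{N-1}}\int_{0}^{\infty}\big(2u(x)-u(x+t\omega)-u(x-t\omega)\big)\dot\kappa_{0}(t)\,dt\,d\omega.
$$
We split $\kappa_{0}=\kappa+(\kappa_{0}-\kappa)$. In the first part we integrate by parts, and in the second we use $\int_{0}^{\infty}(\dot\kappa_{0}-\dot\kappa)\,dt=0$. This yields $g(u)=g_{\rm near}+g_{\rm far}$, where
\begin{align*}
g_{\rm near}(x)&=\int_{\mathbb S^{N-1}}\int_{0}^{\infty}\big(u_{\omega}(x-t\omega)-u_{\omega}(x+t\omega)\big)\kappa(t)\,dt\,d\omega,\\
g_{\rm far}(x)&=2\int_{\mathbb S^{N-1}}\int_{\rho/2}^{\infty}u(x+t\omega)(\dot\kappa_{0}-\dot\kappa)(t)\,dt\,d\omega.
\end{align*}
Averaging $u(z)^{2}\leq2u(x)^{2}+2(u(x)-u(z))^{2}$ over $x\in B_{1}$, we see that $\int u^{2}(1+|z|)^{-N-2s}dz\leq C\E$. Therefore $|g_{\rm far}|\leq C\rho^{-N-2s}\E^{1/2}$ in $B_{3/2}$.

Now we differentiate $[\Psi_{0}]$ under the integral sign and use
$$
\partial_{i}u_{\omega}(x-t\omega)=-\partial_{t}\big(u_{i}(x-t\omega)\big),\qquad\partial_{i}u_{\omega}(x+\tau\omega)=\partial_{\tau}\big(u_{i}(x+\tau\omega)\big).
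$$
Integrating by parts in $t$ and in $\tau$ respectively, we obtain
$$
\partial_{i}[\Psi_{0}]=-u_{i}\,g_{\rm near}+[\Psi_{i}],\qquad\Psi_{i}=\big(u_{i}(z_{1})u_{\omega}(z_{2})-u_{\omega}(z_{1})u_{i}(z_{2})\big)\dot\kappa(|z_{2}-z_{1}|).
$$
To justify this, replace $\kappa$ by $\kappa(\cdot+\e)$ and let $\e\to0$. Dominated convergence applies, because the differences in $g_{\rm near}$ and $\Psi_{i}$ are $O(t)$ and $O(t+\tau)$. It follows that
$$
\partial_{i}P=u_{i}\,g_{\rm far}+[\Psi_{i}].
$$
By \eqref{segments}, $\|[\Psi_{i}]\|_{L^{1}(B_{3/2})}\leq C\iint|\ba\wedge\ba'||h|K$. Thus \eqref{W11} follows from \eqref{basic}.

\medskip
\noindent\textbf{Step 3.} \emph{Let $\alpha=\frac{1-s}{N(N+4)}$. There is $r_{0}=r_{0}(N,s)>0$ such that, for $r\leq r_{0}$,}
\begin{equation}\label{decay}
\int_{B_{1}}\int_{r\leq|h|\leq2r}|\nabla u(z)\cdot h|\,|\nabla u(z+h)\cdot h|\,K(h)\,dh\,dz\leq Cr^{2\alpha}\E.
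\end{equation}

For unit vectors $e,e',\omega$ we have $(e\cdot\omega)(e'\cdot\omega)\geq-\frac14|e-e'|^{2}=-\frac12(1-e\cdot e')$. As $\kappa$ vanishes beyond $\rho$, \eqref{segments} shows that the negative part of $\Psi_{0}$ satisfies $\int_{B_{3/2}}[\Psi_{0}^{-}]\leq C\rho^{2}\mathcal D$. Since $H\geq0$, we have $[|\Psi_{0}|]\leq P+2[\Psi_{0}^{-}]$. By \eqref{W11} and the embedding of $W^{1,1}$ into $L^{N/(N-1)}$,
\begin{equation}\label{smallsets}
\int_{A}[|\Psi_{0}|]\,dx\leq C\big(|A|^{1/N}\rho^{-N-2s}+\rho^{2}\big)\E\qquad\mbox{for }A\subset B_{3/2}.
\end{equation}

Consider the cubes $Q$ of a grid of side $r$ which meet $B_{1}$. Let $Q^{*}$ be the concentric cube of side $5r$, and let $m_{Q}=\int_{Q^{*}}|\nabla u|$. Take $\rho=r^{\alpha}$, with $r_{0}$ so small that $Q^{*}\subset B_{3/2}$ and $4r\leq\rho\leq\frac12$. By \eqref{basic}, $\sum_{Q}m_{Q}\leq C\E^{1/2}$.

The points $z\in Q$ contribute at most $Cr^{2-N-2s}m_{Q}^{2}$ to the integral in \eqref{decay}. So the cubes with $m_{Q}\leq r^{N-1+s}\E^{1/2}$ contribute at most $Cr^{1-s}\E\leq Cr^{2\alpha}\E$ in total.

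There are at most $Cr^{1-N-s}$ other cubes. The union $A$ of the corresponding $Q^{*}$ satisfies $|A|\leq Cr^{1-s}$, that is, $|A|^{1/N}\leq C\rho^{N+4}$. If $z$ belongs to one of these cubes and $|h|\leq2r$, then the segment from $z$ to $z+h$ lies in $A$, and $\kappa(|h|)=\kappa_{0}(|h|)$. By \eqref{segments} and \eqref{smallsets}, their contribution is at most $C\rho^{2}\E$. This proves \eqref{decay}.

\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

Fix $\sigma\in(s,s+\alpha)$ with $\sigma\neq\frac12$, and note that $\sigma<1$. For vector fields $\mathbf b,\mathbf c\in C^{\infty}_{c}(B_{1})$ let
$$
\mathcal B(\mathbf b,\mathbf c)=\iint(\mathbf b\cdot h)(\mathbf c'\cdot h)|h|^{-N-2\sigma}.
$$
Put $v=\zeta u$ and $\Theta(h)=\int(v(x+h)-v(x))^{2}dx$. The function $\Theta$ is smooth, is $O(|h|^{2})$, and is constant for large $|h|$. Moreover $\partial_{ij}\Theta(h)=2\int\partial_{i}v(x+h)\partial_{j}v(x)\,dx$. Two integrations by parts along rays give
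\begin{align*}
\mathcal B(\nabla v,\nabla v)&=\frac12\int_{\mathbb S^{N-1}}\int_{0}^{\infty}t^{1-2\sigma}\partial_{t}^{2}\Theta(t\omega)\,dt\,d\omega\\
&=\sigma(2\sigma-1)\int\frac{\Theta(h)}{|h|^{N+2\sigma}}\,dh=c\,\|v\|_{\dot H^{\sigma}}^{2},
\end{align*}
where $c\neq0$. Let $\mathbf b=\zeta\nabla u$ and $\mathbf c=u\nabla\zeta$, so that $\mathbf b=\nabla v-\mathbf c$. Summing \eqref{decay} over $r_{j}=2^{-j}r_{0}$, we get
$$
|\mathcal B(\mathbf b,\mathbf b)|\leq C\mathcal I+C\sum_{j\geq0}r_{j}^{2(s+\alpha-\sigma)}\E\leq C\E.
$$
Since $\mathcal B(\nabla v,\nabla v)=\mathcal B(\mathbf b,\mathbf b)+2\mathcal B(\nabla v,\mathbf c)-\mathcal B(\mathbf c,\mathbf c)$, it follows from \eqref{Riesz} that $\|v\|_{\dot H^{\sigma}}^{2}\leq C\E+C\|v\|_{\dot H^{\sigma}}\E^{1/2}$. The proposition follows.
\end{proof}

We shall use the following consequence, which we also prove for $s=1$.

\begin{prop}\label{local}
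Let $s\in(0,1]$, and let $u$ be a critical point of $J_{n}$ which is almost stable in a ball $B\subset\Omega$ of radius $R$. Then, for every $\e>0$,
$$
\int_{\frac18B}|ug(u)|\,dx\leq\e\,\E(B)+C_{\e}\int_{B}\big(R^{-2s}u^{2}+1\big)\,dx.
$$
\end{prop}
\begin{proof}
Let $\zeta\in C^{\infty}_{c}(\frac14B)$ be a rescaling of a fixed cut-off function, with $0\leq\zeta\leq1$ and $\zeta=1$ on $\frac18B$. Since $ug(u)\geq-C_{0}$ by $(g3)$, it is enough to bound $\int\zeta^{2}ug(u)$ from above.

\medskip
\noindent\textbf{Case 1: $s<1$.} The change of variables $u\mapsto u(x_{0}+r\,\cdot)$, $(g,H)\mapsto r^{2s}(g,H)$ preserves almost stability. It multiplies $\int\zeta^{2}ug(u)$, $\E(B)$ and $R^{-2s}\int_{B}u^{2}$ by the same factor. So we may take $B=B_{4}$. By \eqref{IMS} and $|u'|\leq|u|+|u-u'|$,
$$
\int\zeta^{2}ug(u)\,dx=\langle u,\zeta^{2}u\rangle\leq\|\zeta u\|^{2}+C\|u\|_{L^{2}(B)}\E(B)^{1/2}.
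$$
We also have $\|\zeta u\|^{2}\leq\e\|\zeta u\|_{\dot H^{\sigma}}^{2}+C_{\e}\|u\|_{L^{2}(B)}^{2}$. By Proposition \ref{gain}, the right-hand side is at most $C\e\,\E(B)+C_{\e}\|u\|_{L^{2}(B)}^{2}$, as required.

\medskip
\noindent\textbf{Case 2: $s=1$.} Now $u$ is stable in $B$. Put
$$
w=|\nabla u|,\qquad\mathcal A^{2}=|D^{2}u|^{2}-|\nabla w|^{2},\qquad P=w^{2}+2H(u),\qquad W=\big(\sqrt P-2\sqrt{C_{1}}\big)^{+}.
$$
The linearized equation gives $\sum_{i}\Q(\zeta u_{i})=\int w^{2}|\nabla\zeta|^{2}$. Hence $\Q(\zeta w)\geq0$ is the inequality of \cite{StZ},
$$
\int\zeta^{2}\mathcal A^{2}\leq\int w^{2}|\nabla\zeta|^{2}\leq CR^{-2}\E(B).
$$
At a point where $w>0$, choose coordinates with $\nabla u=we_{N}$. Then $\mathcal A^{2}=\sum_{i<N,\,j\leq N}u_{ij}^{2}$. The components of $\nabla P=2(D^{2}u-\Delta u\,I)\nabla u$ are $2wu_{iN}$ for $i<N$, and $-2w\sum_{i<N}u_{ii}$. Thus $|\nabla W|\leq C\mathcal A$ a.e., and $\int|\nabla(\zeta W)|^{2}\leq CR^{-2}\E(B)$.

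Fix $\delta\in(0,\frac12]$ with $3NC_{1}\delta^{2}\leq\frac14$, and let $A=\{w<\delta W\}$. On $A$ we have $P>4C_{1}$ and $H(u)\geq\frac38P\geq C_{1}$. So $(g4)$ gives
$$
-g'(u)(\delta^{2}W^{2}-w^{2})\leq3C_{1}\delta^{2}g(u)^{2}\leq\tfrac14|D^{2}u|^{2}\qquad\mbox{on }A.
$$
We compare $\Q(\zeta\max\{w,\delta W\})\geq0$ with $\sum_{i}\Q(\zeta u_{i})$. Using $|\nabla(\zeta w)|\leq|\nabla(\zeta\nabla u)|$ outside $A$, we obtain
$$
\int_{A}|\nabla(\zeta\nabla u)|^{2}\leq\int w^{2}|\nabla\zeta|^{2}+\delta^{2}\int|\nabla(\zeta W)|^{2}+\frac14\int_{A}\zeta^{2}|D^{2}u|^{2}.
$$
Since $|\nabla(\zeta\nabla u)|^{2}\geq\frac12\zeta^{2}|D^{2}u|^{2}-w^{2}|\nabla\zeta|^{2}$, it follows that $\int_{A}\zeta^{2}|D^{2}u|^{2}\leq CR^{-2}\E(B)$.

Let $Y(x)$ be the projection of $\nabla u(x)$ onto the closed ball of radius $\delta W(x)$ centred at the origin. This vector field is locally Lipschitz, and $|Y|\leq w$. On $A$ it equals $\nabla u$. Outside $A$ it equals $\delta W\nabla u/w$, or $0$ where $w=0$, so that $|\dive Y|\leq C\mathcal A$ a.e. there. Hence $\int|\dive(\zeta Y)|^{2}\leq CR^{-2}\E(B)$. Moreover
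$$
Y\cdot\nabla u=w\min\{w,\delta W\}\geq\delta w\big(w-2\sqrt{C_{1}}\big).
$$
From $\int\zeta Y\cdot\nabla u=-\int u\dive(\zeta Y)$ we infer that
$$
\int\zeta w^{2}\leq CR^{-1}\|u\|_{L^{2}(B)}\E(B)^{1/2}+C|B|.
$$
The same bound holds for $\int\zeta^{2}ug(u)=\int\zeta^{2}w^{2}+2\int\zeta u\nabla u\cdot\nabla\zeta$, and Young's inequality completes the proof.
\end{proof}

\section{A concentration-compactness argument}

We now show that a bound on the energy and on the Morse index implies a bound on the norm, uniformly with respect to the modification.

\begin{prop}\label{bound}
Let $u_{n}$ be a critical point of $J_{n}$ with Morse index at most $k$, and suppose that $(J_{n}(u_{n}))$ is bounded. Then $(u_{n})$ is bounded in $X$.
\end{prop}
\begin{proof}
Suppose that $D_{n}=\|u_{n}\|^{2}\to\infty$ along a subsequence. We pass to further subsequences without comment. Let $v_{n}=u_{n}/\sqrt{D_{n}}$, with extension $V_{n}$.

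\medskip
\noindent\textbf{Step 1.} \emph{The limit measures.}

We have
$$
\int_{\Omega}u_{n}g_{n}(u_{n})\,dx=D_{n},\qquad\int_{\Omega}G_{n}(u_{n})\,dx=\tfrac12D_{n}+O(1).
$$
By $(g2)$, $v_{n}\to0$ in $L^{2}$. By $(g3)$, both integrands are uniformly bounded below, and
$$
D_{n}^{-1}u_{n}g_{n}(u_{n})\,dx\rightharpoonup\mu,\qquad D_{n}^{-1}G_{n}(u_{n})\,dx\rightharpoonup\nu,
$$
where $\mu$ and $\nu$ are measures on $\overline\Omega$ with $0\leq\nu\leq C_{0}\mu$, $\mu(\overline\Omega)=1$ and $\nu(\overline\Omega)=\frac12$.

Let $\psi\in C^{\infty}_{c}(\overline{\R^{N+1}_{+}})$. Testing the equation with $\psi V_{n}$ gives
$$
\int\psi|\nabla V_{n}|^{2}\dm=D_{n}^{-1}\int_{\Omega}\psi(x,0)u_{n}g_{n}(u_{n})\,dx-\int V_{n}\nabla V_{n}\cdot\nabla\psi\dm.
$$
The last term tends to zero by \eqref{ext}. So the probability measures $|\nabla V_{n}|^{2}\dm$ converge to $\mu$, placed on $\{y=0\}$. Since $\mu$ has mass one, they are tight. Consequently $\nabla_{x}V_{n}\otimes\nabla_{x}V_{n}\dm$ converges, against bounded continuous functions, to a measure $\Sigma$ on $\overline\Omega$ with values in the nonnegative symmetric matrices. It satisfies $\tr\Sigma\leq\mu$ and, by \eqref{equi},
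\begin{equation}\label{mass}
\tr\Sigma(\overline\Omega)=s.
\end{equation}
Put $\ell=\frac12\mu-\nu$, so that $\ell(\overline\Omega)=0$. By Lemma \ref{poho},
\begin{equation}\label{limpoho}
\int DZ:d\Sigma=\int\dive Z\,d\ell
\end{equation}
for all $Z\in C^{\infty}_{c}(\R^{N},\R^{N})$ tangent to $\partial\Omega$.

\medskip
\noindent\textbf{Step 2.} \emph{The set $\Omega\cap\supp\mu$ has at most $k$ points.}

Suppose that it has $k+1$ points, and take small balls centred at them with disjoint doubles. By Lemma \ref{count}, $u_{n}$ is almost stable in one of these balls, say $B$, for infinitely many $n$. For $u_{n}$ we have $\E(B)\leq CD_{n}$ and $\int_{B}u_{n}^{2}=o(D_{n})$. Proposition \ref{local} gives $\mu(\frac18B)\leq C\e$ for every $\e>0$, a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{We have $\ell=0$, $\Sigma=0$ in $\Omega$, and $\Sigma\nabla d\cdot\nabla d=0$ on $\partial\Omega$.}

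The measures $\ell$ and $\Sigma$ are supported in $\supp\mu$. Let $x_{0}\in\Omega\cap\supp\mu$. In \eqref{limpoho} take $Z=(x-x_{0})\zeta$, where $\zeta$ equals $1$ near $x_{0}$ and has small support. This gives
$$
\tr\Sigma(\{x_{0}\})=N\ell(\{x_{0}\}).
$$
Next take $Z=\psi\,d\,\nabla d$, where $\psi$ is smooth and supported in a neighbourhood of $\partial\Omega$ which avoids $\Omega\cap\supp\mu$. On $\partial\Omega$ we have $Z=0$ and $DZ=\psi\nabla d\otimes\nabla d$. As $\psi$ is arbitrary,
$$
\Sigma\nabla d\cdot\nabla d=\ell\qquad\mbox{as measures on }\partial\Omega.
$$
The two relations show that $\ell\geq0$ on $\overline\Omega$. Since $\ell(\overline\Omega)=0$, the claim follows.

\medskip
\noindent\textbf{Step 4.} \emph{The set $\partial\Omega\cap\supp\mu$ is finite.}

By Step 3 and Lemma \ref{hardy},
\begin{equation}\label{smallhardy}
\int_{\Omega}u_{n}^{2}d^{-2s}dx=o(D_{n}).
\end{equation}
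Take a Whitney family of balls $B^{j}$, with centres $x_{j}\in\Omega$ and radii $d(x_{j})/4$, such that the $\frac18B^{j}$ cover $\Omega$ and each $2B^{j}$ meets at most $C_{N}$ of the balls $2B^{i}$. Call $B^{j}$ bad for $u_{n}$ if $u_{n}$ is not almost stable in it. By Lemma \ref{count} there are at most $kC_{N}$ bad balls. Let $\mathcal O_{n}$ be their union.

We sum the inequality of Proposition \ref{local} over the other balls. By bounded overlap and \eqref{smallhardy}, we have $\sum_{j}\E(B^{j})\leq CD_{n}$, and so
$$
\int_{\Omega\setminus\mathcal O_{n}}|u_{n}g_{n}(u_{n})|\,dx\leq C\e D_{n}+C_{\e}\int_{\Omega}\big(u_{n}^{2}d^{-2s}+1\big)\,dx.
$$
Thus the left-hand side is $o(D_{n})$.

We may assume that the number of bad balls is constant and that their centres converge. Each bad ball then either stays in a compact subset of $\Omega$ or shrinks to a point of $\partial\Omega$. Every other point of $\partial\Omega$ has a neighbourhood which is disjoint from $\mathcal O_{n}$ for large $n$. This neighbourhood has $\mu$-measure zero.

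\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.}

Let $x_{0}\in\partial\Omega\cap\supp\mu$. By Steps 2 and 4 it is an isolated point of $\supp\mu$. With $\zeta$ as in Step 3, the field
$$
Z=\zeta\big(x-x_{0}-((x-x_{0})\cdot\nabla d)\nabla d\big)
$$
is tangent to $\partial\Omega$, and $DZ(x_{0})=I-\nabla d\otimes\nabla d$. By \eqref{limpoho} and Step 3, $\tr\Sigma(\{x_{0}\})=0$. Hence $\Sigma=0$ on $\overline\Omega$, which contradicts \eqref{mass}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that, in both cases, there are $k$, $R_{1}$, $R_{2}$ and $a>0$ such that
\begin{equation}\label{geometry}
\max_{\partial M}J\leq0,\qquad\inf_{S}J\geq2a.
\end{equation}
By $(f2)$, $J(u)\to-\infty$ as $\|u\|\to\infty$ in each $E_{k}$.

For statement $(1)$, let $a>0$ be arbitrary and choose $R_{1}$ with $R_{1}^{2}=4a+2$. By $(f1)$, the functional $u\mapsto\int_{\Omega}F(u)$ is sequentially weakly continuous on $X$. Hence $\sup_{u\in S}\int_{\Omega}F(u)\to0$ as $k\to\infty$. So \eqref{geometry} holds for the ball $M$ if we take first $k$ and then $R_{2}$ large.

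For statement $(2)$, we have $F(t)\leq\frac\lambda2t^{2}+C|t|^{2^{*}_{s}}$ for some $\lambda\in[0,\lambda_{k})$. Thus
$$
J(u)\geq\frac12\Big(1-\frac{\lambda}{\lambda_{k}}\Big)\|u\|^{2}-C\|u\|^{2^{*}_{s}}\qquad\mbox{on }E_{k-1}^{\perp},
$$
while $J\leq0$ on $E_{k-1}$. So \eqref{geometry} holds for the half-ball $M$ and some $a>0$ if $R_{1}$ is small and $R_{2}$ is large.

Put $b=\max_{M}J+1$. By $(f1)$, $(g1)$ and the locally uniform convergence of $g_{n}$, we have $J_{n}\to J$ uniformly on bounded subsets of $X$. For large $n$, Lemma \ref{minimax} therefore gives a critical point $u_{n}$ of $J_{n}$ with $a\leq J_{n}(u_{n})\leq b$ and Morse index at most $k$. By Proposition \ref{bound} the sequence $(u_{n})$ is bounded. We may assume that $u_{n}\rightharpoonup u$ in $X$ and $u_{n}\to u$ a.e.

Let $p$ be the conjugate exponent of $2^{*}_{s}$. By $(g1)$, the functions $|g_{n}(u_{n})|^{p}$ are equi-integrable. Vitali's theorem gives $g_{n}(u_{n})\to f(u)$ in $L^{p}(\Omega)$, and hence in the dual of $X$. It follows from the equations that $u_{n}\to u$ strongly in $X$ and that $u$ is a weak solution of \eqref{P}. Moreover
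$$
J(u)=\lim_{n\to\infty}J_{n}(u_{n})\geq a.
$$
This proves $(2)$. It also proves $(1)$, since there $a$ is arbitrary. \qed

\end{document}
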